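# Hofer geodesics from Stokes, Taylor and Wirtinger

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalonde and McDuff proved that, on any symplectic manifold, a regular Hamiltonian path with a fixed maximum and a fixed minimum at each moment is a geodesic of Hofer's metric. Their proof rests on the non-squeezing theorem for arbitrary symplectic manifolds. We give a one-page proof in full generality, using only Darboux coordinates, Stokes' theorem, Taylor's formula and Wirtinger's inequality. Two complements treat their stability criterion and their criterion for minimality in a homotopy class.

## 1. The theorem

Let $(M,\omega)$ be a connected symplectic manifold, compact or not, with or without boundary. Hamiltonians are smooth and compactly supported in $M\setminus\partial M$. A path $\phi=(\phi_t)_{t\in[a,b]}$ in $\mathrm{Ham}^c(M)$ is generated by $H$ if $\partial_t\phi_t=X_{H_t}\circ\phi_t$, where $\omega(X_{H_t},\cdot)=dH_t$. Its Hofer length is
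$$
\mathcal L(\phi)=\int_a^b(\max H_t-\min H_t)\,dt .
$$

We use the terminology of [LM2].

- A path is *regular* if $X_{H_t}\not\equiv0$ for every $t$.
- A *fixed maximum* is a point $P$ with $H_t(P)=\max H_t$ for all $t$. A *fixed minimum* is defined likewise.
- A *stable geodesic* is a regular path that is a local minimum of $\mathcal L$, in the $C^\infty$ topology, among paths with the same endpoints.
- A property holds *at each moment* if every time $t_0$ has a neighbourhood such that the property holds on all its closed subintervals containing $t_0$.
- A *geodesic* is a path that is a stable geodesic at each moment.

**Theorem 1** (Lalonde–McDuff [LM2, Theorem 1.2]). *On any symplectic manifold, a regular path with a fixed maximum and a fixed minimum at each moment is a geodesic.*

The converse is proved in [LM1] by explicit curve shortening, so Theorem 1 completes the characterization of geodesics.

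### Previous proofs

Bialy and Polterovich [BP] treated $\mathbb R^{2n}$. Ustilovsky [Us] treated general $M$ by the second variation, assuming that the extrema are unique and nondegenerate.

The general proof in [LM2] glues the regions under and over the graphs of two Hamiltonians into "quasi-cylinders". It splits these by a Moser argument and embeds large balls in them. It then applies the non-squeezing theorem for $M\times D^2$ from [LM0], which requires holomorphic curves.

For closed manifolds, later work gives stronger minimality properties of short paths, through Gromov–Witten theory [Mc] or Floer theory ([Oh], and [KL] in the aspherical case). The elementary first-variation arguments in [LM1], [Po, Chapter 12] and [IO] allow degenerate extrema. However, they show only that the path is a critical point of $\mathcal L$, and leave a quadratic error of uncontrolled sign. I know of no published elementary proof of Theorem 1 in full generality.

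### What is new

Section 2 is a complete proof of Theorem 1 by calculus. It uses no capacities, holomorphic curves or Floer theory. It also needs no Weinstein neighbourhood, generating function or Hamilton–Jacobi equation. The extrema may be degenerate and non-isolated, and nothing is assumed about $M$ at infinity. The proof gives an explicit time interval, with a sharp constant.

The idea is as follows. A competing path moves the fixed maximum around a small loop. In doing so it can save at most the area of the loop. But a moving point is not at the maximum of the competing Hamiltonian, and the deficit is at least a constant times its squared speed. For short times, the isoperimetric inequality says that this cost covers the saving.

The comparison of energy with area already appears in Ustilovsky's second variation formula (see [Us] and [Po, Chapter 12]). Here we obtain it as an exact lower bound for the length of the competitor. There is no remainder term, and we never have to locate the competitor's extrema.

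Sections 3 and 4 are complements. They are not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

In a Darboux chart, gradients and Hessians are Euclidean, and $\|\cdot\|$ is the operator norm. Hamilton's equation gives $|X_K|=|\nabla K|$. The symplectic area of a loop $x:[0,T]\to\mathbb R^{2n}$ is
$$
\operatorname{area}(x)=\tfrac12\int_0^T\omega(x,\dot x)\,dt .
$$

**Proposition 2.** *Let $\phi=(\phi_t)_{t\in[0,T]}$ have a fixed maximum $P$ and a fixed minimum $p$ in $M\setminus\partial M$. Suppose that on closed Darboux balls centred at $P$ and $p$,*
$$
\|\operatorname{Hess}H_t\|<\Lambda:=2\pi/T\qquad\text{for all }t .
$$
*Then $\phi$ is a local minimum of $\mathcal L$ among paths with the same endpoints.*

*Proof.* After composing on the right with $\phi_0^{-1}$, we may assume $\phi_0=\mathrm{id}$. The points $P,p$ are critical for every $H_t$, so every $\phi_t$ fixes them. Let $\psi$ be a nearby path with the same endpoints, generated by $K$. Then
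$$
x(t)=\psi_t(P),\qquad y(t)=\psi_t(p)
$$
are small loops based at the centres of the two balls.

On the balls, $X_{K_t}=(\partial_t\psi_t)\circ\psi_t^{-1}$ is $C^1$-close to $X_{H_t}$. So for $\psi$ close enough to $\phi$, we have $\|\operatorname{Hess}K_t\|\le\Lambda$ on the balls, and $\nabla K_t$ is small along the loops.

**Step 1 (Stokes).** We claim that
$$
\mathcal L(\phi)=\int_0^T\big(K_t(x)-K_t(y)\big)\,dt+\operatorname{area}(x)-\operatorname{area}(y). \tag{1}
$$
Fix, independently of $\psi$, a Riemannian metric and an arc $\beta:[0,1]\to M\setminus\partial M$ from $p$ to $P$. Put
$$
u(s,t)=\psi_t(\beta(s)),\qquad v(s,t)=\phi_t(\beta(s)).
$$
Hamilton's equation gives $\omega(u_t,u_s)=\partial_s\big(K_t(u)\big)$, and similarly for $v$. Hence
$$
\iint\omega(u_t,u_s)\,ds\,dt=\int_0^T\big(K_t(x)-K_t(y)\big)dt,
\qquad
\iint\omega(v_t,v_s)\,ds\,dt=\mathcal L(\phi).
$$
The maps $u$ and $v$ are uniformly close. Let $w(r,s,t)$, $0\le r\le1$, be the short Riemannian geodesic from $v(s,t)$ to $u(s,t)$. It is independent of $r$ at $t=0$ and $t=T$, where $u=v$. Since $d\omega=0$, Stokes' theorem on the box gives
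$$
\iint\omega(v_t,v_s)\,ds\,dt-\iint\omega(u_t,u_s)\,ds\,dt
=\Big[\iint\omega(w_r,w_t)\,dr\,dt\Big]_{s=0}^{s=1}.
$$
The faces $s=1$ and $s=0$ are discs in the Darboux balls spanning $x$ and $y$. So the right side is $\operatorname{area}(x)-\operatorname{area}(y)$, which proves (1).

**Step 2 (Taylor).** Fix $t$ and put $g=\nabla K_t(x(t))$, so that $|g|=|\dot x|$. The segment from $x$ to $x+g/\Lambda$ lies in the ball. Therefore
$$
\max K_t\ \ge\ K_t\Big(x+\frac g\Lambda\Big)\ \ge\ K_t(x)+\frac{|g|^2}{\Lambda}-\frac\Lambda2\cdot\frac{|g|^2}{\Lambda^2}
\ =\ K_t(x)+\frac{|\dot x|^2}{2\Lambda}. \tag{2}
$$
This is the classical gradient estimate of Landau and Glaeser [Gl]. Stepping down the gradient from $y$ gives likewise
$$
\min K_t\ \le\ K_t(y)-\frac{|\dot y|^2}{2\Lambda}. \tag{3}
$$

**Step 3 (Wirtinger).** Let $\bar x$ be the mean of the loop $x$. Wirtinger's inequality states that $\|x-\bar x\|_{L^2}\le\frac T{2\pi}\|\dot x\|_{L^2}$. Hence
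$$
|\operatorname{area}(x)|=\Big|\tfrac12\int_0^T\omega(x-\bar x,\dot x)\,dt\Big|\le\int_0^T\frac{|\dot x|^2}{2\Lambda}\,dt, \tag{4}
$$
and the same holds for $y$.

Combining (1)–(4),
$$
\mathcal L(\phi)\le\int_0^T\Big[\Big(K_t(x)+\frac{|\dot x|^2}{2\Lambda}\Big)-\Big(K_t(y)-\frac{|\dot y|^2}{2\Lambda}\Big)\Big]dt\le\mathcal L(\psi).\qquad\square
$$

**Proof of Theorem 1.** Given $t_0$, choose a compact neighbourhood $I$ of $t_0$ in the time interval on which $H$ has a fixed maximum $P$ and a fixed minimum $p$. If one of them lies on $\partial M$, the corresponding extreme value is $0$ throughout $I$. We then replace it by an interior point outside the support of $H$.

Choose closed Darboux balls centred at $P$ and $p$, and let $C$ bound $\|\operatorname{Hess}H_t\|$ on them for $t\in I$. Proposition 2 applies to every subinterval of $I$ whose length $T$ satisfies $CT<2\pi$. So the path is a stable geodesic at each moment. $\square$

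**Remarks.** The proof uses only that $(t,q)\mapsto\psi_t(q)$ is $C^2$-close to $(t,q)\mapsto\phi_t(q)$ on a fixed compact set. For noncompact $M$ it therefore covers both the weak and the strong $C^\infty$ topology.

The constant $2\pi$ cannot be increased. A rotation of $S^2$ through more than one full turn is not a local minimum of $\mathcal L$, by [LM1, Theorem 1.6].

## 3. Complement: long paths

Replacing the number $\Lambda$ by a matrix gives the general stability criterion. It is due to Ustilovsky [Us] for nondegenerate extrema. The general case was established in [LM3] with holomorphic curves.

**Theorem 3.** *Let $(\phi_t)_{t\in[0,T]}$, with $\phi_0=\mathrm{id}$, have a fixed maximum and a fixed minimum. Suppose that at neither point does the linearized flow have a nonconstant trajectory $z:[0,\tau]\to\mathbb R^{2n}$ with $z(\tau)=z(0)$ and $0<\tau\le T$. Then $\phi$ is a local minimum of $\mathcal L$.*

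*Proof.* As before, we may take the extrema in the interior. By (1), it suffices to show
$$
\int_0^T\big(\max K_t-K_t(x)\big)\,dt\ge\operatorname{area}(x).
$$
The corresponding inequality at $p$ follows by changing the signs of $\omega$, $H$ and $K$.

In the chart at $P$, write $\omega(\xi,\eta)=\langle\xi,J\eta\rangle$ and put $S_t=-\operatorname{Hess}H_t(P)\ge0$. Then $\nabla K_t(x)=-J\dot x$, and the linearized flow is $J\dot z=Sz$.

Let $A=S+\varepsilon I$ with $\varepsilon>0$. For a small enough ball and $\psi$ close enough to $\phi$, we have $-\operatorname{Hess}K_t\le A_t$ on the ball. Step 2, with the step $A^{-1}g$, gives
$$
\max K_t-K_t(x)\ge\tfrac12\langle A^{-1}J\dot x,J\dot x\rangle .
$$
So it suffices to find $\varepsilon>0$ such that
$$
Q_\varepsilon(x)=\int_0^T\big(\langle A^{-1}J\dot x,J\dot x\rangle-\langle x,J\dot x\rangle\big)\,dt\ge0
\qquad\text{whenever }x(0)=x(T)=0 .
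$$

We use Jacobi's classical criterion [He]. A quadratic functional whose leading coefficient is positive definite is nonnegative unless some nonzero extremal vanishes at $0$ and at some $\tau\in(0,T]$. Here the Euler equation is $A^{-1}J\dot x-x=c$ with $c$ constant. Such an extremal therefore gives a nonconstant closed solution $z=x+c$ of $J\dot z=Az$ on $[0,\tau]$.

Suppose that such solutions $z_k$ exist on $[0,\tau_k]$ for a sequence $\varepsilon_k\to0$. Normalize them by
$$
\int_0^{\tau_k}\langle(S+\varepsilon_k)z_k,z_k\rangle\,dt=1 .
$$
Then $\dot z_k$ is bounded in $L^2$, and $\varepsilon_kz_k\to0$ in $L^2$. Extend $x_k=z_k-z_k(0)$ by zero to $[0,T]$. Along a subsequence, $\tau_k\to\tau$, and $x_k\to x_\infty$ uniformly and weakly in $W^{1,2}$. The limit vanishes at $0$ and on $[\tau,T]$. It is nonzero, because the identity $\int\langle x_k,J\dot x_k\rangle=1$ passes to the limit. In particular $\tau>0$.

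On each interval $[0,\sigma]$ with $\sigma<\tau$,
$$
S\,z_k(0)=J\dot x_k-Sx_k-\varepsilon_kz_k\ \rightharpoonup\ J\dot x_\infty-Sx_\infty .
$$
The functions $t\mapsto S_tc$ form a finite-dimensional space. Hence $J\dot x_\infty=S(x_\infty+c)$ on $[0,\sigma]$ for some $c$. As $\sigma$ increases, the admissible $c$ form a decreasing family of nonempty affine subspaces, so one $c$ works on all of $[0,\tau]$. Then $x_\infty+c$ is a nonconstant closed trajectory of the linearized flow, a contradiction. $\square$

## 4. Complement: minimality in a homotopy class

Lalonde and McDuff also give a criterion for a path to be shortest in its whole homotopy class [LM2, Theorem 1.3]. I do not have an elementary proof of that global statement. For closed $M$, however, one explicit Hamiltonian flow reduces it to the standard capacity bound for a product, with no use of quasi-cylinders. In this section only, $M$ is closed and we quote a deep result.

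Call a function *slow* if its flow has no nonconstant periodic orbit of period less than $1$. For an open symplectic manifold, the Hofer–Zehnder capacity $c_{HZ}$ is the supremum of $\max f$ over slow, compactly supported $f\ge0$. It is at least the Gromov width $c_G$. The quoted result is
$$
c_{HZ}\big(M\times D(b)\big)\le b, \tag{5}
$$
where $D(b)$ is the open disc of area $b$. For weakly exact $M$ it is due to [FHV, HV], and it is also an input of [LM2]. For all closed $M$ it is [Lu, Theorem 1.17].

For $(H_t)_{t\in[0,1]}$ and $\delta>0$, consider the following regions in $M\times\mathbb R\times(0,1)$, with the form $\omega\oplus ds\wedge dt$:
$$
R^-_\delta=\{\min H_t-\delta<s<H_t(q)\},\qquad R^+_\delta=\{H_t(q)<s<\max H_t+\delta\}.
$$
For a capacity $c$, set $c(H)=\inf_\delta\min\{c(R_\delta^-),c(R_\delta^+)\}$. These regions contain the interiors of the rounded regions of [LM2], so the hypothesis there implies the one below.

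**Theorem 4.** *Let $M$ be closed. If $c_{HZ}(H)\ge\mathcal L(\phi)$, and in particular if $c_G(H)\ge\mathcal L(\phi)$, then $\phi$ minimizes length among paths homotopic to it with fixed endpoints.*

*Proof.* Let $\phi^r_t$, $r\in[0,1]$, be a smooth homotopy with fixed endpoints from $\phi$ to a path generated by $K$. Let $H^r_t$ and $G^r_t$ be the mean-zero Hamiltonians in the $t$ and $r$ directions. Thus $H^0=H$, $H^1=K$ and $G^r_0=G^r_1=0$. Equality of mixed partial derivatives gives Banyaga's identity
$$
\partial_rH^r_t+dH^r_t(X_{G^r_t})=\partial_tG^r_t. \tag{6}
$$
Reparametrize time by a function $\theta$ whose derivative is positive on $(0,1)$ and vanishes to infinite order at the ends. Then $H^r$ and $G^r$ extend smoothly and $1$-periodically in $t$. Lengths are unchanged. The symplectic map $(s,t)\mapsto(s/\theta'(t),\theta(t))$ shows that $c_{HZ}(H)$ does not decrease.

*Moving the graph.* Choose $\kappa>2+\max_{r,t,q}|H^r_t(q)|$. Regard $(s,t)$ as symplectic polar coordinates on $\mathbb C$, with $\pi|z|^2=\kappa+s$ and $\arg z=2\pi t$. Let $\chi(s)$ be compactly supported in $(-\kappa,\infty)$ and equal to $1$ near the ranges of all the $H^r$. Let $\Psi$ be the time-one map of the $r$-dependent Hamiltonian $\chi(s)G^r_t(q)$ on $M\times\mathbb C$. This is a cut-off version of the usual suspension construction (compare [Po]).

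Where $\chi=1$, the flow is $q'=X_{G^r_t}$, $s'=\partial_tG^r_t$, $t'=0$. By (6) it preserves $s-H^r_t(q)$. So $\Psi$ carries the graph of $H$ to the graph of $K$. It therefore carries the bounded region $\{s<H\}$ to $\{s<K\}$. It is the identity near $M\times\{0\}$.

*Applying (5).* We use the device of adding a slow function on a large disc, from [LM2, Section 4]. For $0<\delta<1$, the sets
$$
E=\{s<\min H_t-\delta\},\qquad E'=\{s<\max K_t\}
$$
are open topological discs in $\mathbb C$ containing $0$. Their areas are
$$
e=\kappa-\delta+\int_0^1\min H_t\,dt,\qquad e'=\kappa+\int_0^1\max K_t\,dt .
$$
The sets $M\times E$ and $R^-_\delta$ are disjoint, and $\Psi$ maps both into $M\times E'$.

Let $f\ge0$ be slow and compactly supported in $R^-_\delta$. Since $E$ is symplectomorphic to a round disc, it carries a slow, compactly supported $g\ge0$ that equals its maximum $m>e-\delta$ near $0$. The function
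$$
F=(m-g+f)\circ\Psi^{-1}
$$
is slow and nonnegative, with maximum $m+\max f$. It vanishes near $M\times\{0\}$ and equals $m$ outside a compact subset of $M\times E'$.

Identify $E'$ symplectically with a sphere of area $e'$ minus a point, and extend $F$ by $m$ over that point. Then $F$ has compact support in $M\times(S^2\setminus\{0\})\cong M\times D(e')$. By (5), $m+\max f\le e'$. Taking the supremum over $f$,
$$
\mathcal L(\phi)\le c_{HZ}(R^-_\delta)\le e'-e+\delta=\int_0^1(\max K_t-\min H_t)\,dt+2\delta .
$$
Letting $\delta\to0$ gives $\int\max H_t\le\int\max K_t$.

Changing the signs of $\omega,H,K,s$ exchanges $R^-_\delta$ and $R^+_\delta$ and preserves $c_{HZ}$. It therefore gives $\int\min H_t\ge\int\min K_t$. Subtracting the two inequalities proves the theorem. $\square$
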